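\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\sh}{Sh}

\begin{document}

\title{Tight Hamiltonicity from an explicit matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lang, Schacht, and Volec proved that, for every $k\geq 4$, a minimum
$(k-3)$-degree of $(5/8+o(1))\binom n3$ forces a tight Hamilton cycle in a
$k$-uniform hypergraph on $n$ vertices. We give a short proof of this theorem.
Like the original, it uses a reduction of Lang and Sanhueza-Matamala to a
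problem on $3$-uniform hypergraphs. We solve that problem from first principles.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dirac~\cite{Dir52}, minimum degree $n/2$ guarantees a Hamilton
cycle in a graph on $n\geq3$ vertices. This note concerns one of its
counterparts for hypergraphs.

The edges of a \emph{$k$-graph} $G$ are $k$-element sets of vertices, and
$e(G)$ is their number. For $1\leq d<k$, the \emph{minimum $d$-degree}
$\delta_d(G)$ is the least number of edges through a set of $d$ vertices. A
\emph{tight Hamilton cycle} is a cyclic ordering of $V(G)$ in which all
intervals of length $k$ are edges. Let $\hbar_d^{(k)}$ be the infimum of all
$\alpha$ such that, for large $n$, every $n$-vertex $k$-graph $G$ with
$\delta_d(G)\geq\alpha\binom{n-d}{k-d}$ has such a cycle.

The study of these thresholds goes back to Katona and Kierstead~\cite{KK99}.
R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS08} showed that
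$\hbar_{k-1}^{(k)}=1/2$. The next value, $\hbar_{k-2}^{(k)}=5/9$, was obtained
for $k=3$ by Reiher, R\"odl, Ruci\'nski, Schacht, and
Szemer\'edi~\cite{RRR19}, and for all $k$ in independent work of Polcyn, Reiher,
R\"odl, and Sch\"ulke~\cite{PRRS21} and of Lang and
Sanhueza-Matamala~\cite{LS22}. For $d=k-3$, the lower bound $5/8$ is due to Han
and Zhao~\cite{HZ16}, and Lang, Schacht, and Volec~\cite{LSV} proved the
corresponding upper bound.

\begin{theorem}[Lang, Schacht, and Volec]\label{thm:main}
Let $k\geq4$ and $\eps>0$. If $n$ is sufficiently large, then every $n$-vertex
$k$-graph $G$ with $\delta_{k-3}(G)\geq(5/8+\eps)\binom n3$ has a tight
Hamilton cycle.
\end{theorem}

Recently, Lin, Wang, Zhang, and Zhou~\cite{LWZZ} determined $\hbar_{k-r}^{(k)}$
for all odd $r$ and all $k$ large enough in terms of $r$. Their argument draws
on Harper's isoperimetric theorem for Hamming graphs and on an inequality of
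Frankl~\cite{Fra13} between shadows and matchings. For $r=3$, their theorem
covers $k\geq6$.

We give a short proof of Theorem~\ref{thm:main} for all $k\geq4$. The only
result we import is the general reduction to link hypergraphs from~\cite{LS22},
which is also the starting point of~\cite{LSV}. Section~\ref{sec:reduction}
states this reduction and derives the theorem from two lemmata. These are proved
in Sections~\ref{sec:connection} and~\ref{sec:matching}, and
Section~\ref{sec:conclusion} contains some closing remarks.

\section{From cycles to components}\label{sec:reduction}

A $3$-graph without isolated vertices is \emph{tightly connected} if any two of
its edges are linked by a sequence of edges in which consecutive members share
two vertices. The maximal tightly connected subgraphs of a $3$-graph are its
\emph{tight components}, and a \emph{matching} is a set of disjoint edges. We
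use the reduction in the same form as~\cite{LSV}.

\begin{theorem}[{Lang and Sanhueza-Matamala~\cite[Theorem~11.5]{LS22}}]
\label{thm:LS}
We have $\hbar_{k-3}^{(k)}=5/8$ for all $k\geq4$, provided that the following
holds. For every $\eps>0$ there is $\gamma>0$ such that, for large $n$, each
$n$-vertex $3$-graph with at least $(5/8+\eps)\binom n3$ edges has a subgraph
that
\begin{enumerate}[label=\upshape(\roman*)]
\item is tightly connected,
\item has at least $(1/2+\gamma)\binom n3$ edges, and
\item contains a matching with at least $(1/4+\gamma)n$ edges.\qed
\end{enumerate}
\end{theorem}

Following~\cite{LSV}, we verify this hypothesis by first finding a large
component and then a large matching in it. We define the \emph{density} of an
$n$-vertex $3$-graph $G$ as
\[
\rho(G)=6e(G)/n^3\,.
\]
This is the probability that three independent, uniformly random vertices form
an edge. Subgraphs are measured on the vertex set of their host. The
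\emph{shadow} $\partial G$ is the set of pairs that lie in an edge of $G$. Note
that distinct tight components have disjoint shadows.

\begin{lemma}[Connection]\label{lem:connection}
Every $3$-graph $G$ with $\rho(G)>5/8$ has a tight component $C$ with
$\rho(G)-\rho(C)<1/8$.
\end{lemma}

\begin{lemma}[Matching]\label{lem:matching}
Let $n$ be a multiple of $12$, and let $R$ and $B$ be $3$-graphs on the same $n$
vertices with disjoint shadows. If $\rho(R)+\rho(B)>5/8$ and $\rho(B)\leq1/8$,
then $R$ contains a matching with $n/4$ edges.
\end{lemma}

In~\cite{LSV}, the first step is deduced from a theorem on monochromatic
triangles~\cite{FKKT13,HLN16}. The second step, which occupies most of that
paper, uses the solution of Erd\H{o}s' Matching Conjecture for
$3$-graphs~\cite{LM14,Fra17} and a long case analysis of the weighted
configurations on three edges of a maximum matching. We prove the required fact
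about triangles directly. For the second step, we write down one fixed matching
and show that, after shifting, all of its edges are present.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\binom n3\geq\binom{n-k+3}{3}$, it is enough to check the hypothesis of
Theorem~\ref{thm:LS}. Given $\eps>0$, fix $\gamma>0$ with
$\frac58(1+5\gamma)^3<\frac58+\eps$. Let $n$ be large, and let $G$ be an
$n$-vertex $3$-graph with at least $(5/8+\eps)\binom n3$ edges. Add isolated
vertices until the number $N$ of vertices is a multiple of $12$ between
$(1+4\gamma)n$ and $(1+5\gamma)n$. The tight components do not change, and the
new $3$-graph has density above $5/8$.

The component $C$ from Lemma~\ref{lem:connection} has density above $1/2$, so
$e(C)>N^3/12\geq(1/2+\gamma)\binom n3$. Lemma~\ref{lem:matching}, applied to $C$
and the union of the other components, gives a matching in $C$ with
$N/4\geq(1/4+\gamma)n$ edges.
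\end{proof}

\section{The connection lemma}\label{sec:connection}

In asymptotic form, the next lemma is a special case of results of Frankl, Kato,
Katona, and Tokushige~\cite{FKKT13} and of Huang, Linial, Naves, Peled, and
Sudakov~\cite{HLN16}. We derive it from Goodman's count of monochromatic
triangles~\cite{Goo59}.

\begin{lemma}\label{lem:triangles}
Let $R$ and $B$ be $3$-graphs on the same vertex set $V$ with disjoint shadows.
If $\rho(R)+\rho(B)>5/8$, then $\rho(R)<1/8$ or $\rho(B)<1/8$.
\end{lemma}

\begin{proof}
Let $n=|V|$, and write $\int_Uf=\frac1n\sum_{x\in U}f(x)$ for $U\subset V$.
Colour $(x,y)\in V^2$ blue if $\{x,y\}\in\partial B$, and red otherwise. Three
independent, uniformly random vertices span a red triangle with probability at
least $\rho(R)$, and a blue triangle with probability at least $\rho(B)$. We
show that one of these two probabilities is below $1/8$. From here on, the
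colours play symmetric roles.

Let $d(x)$ be the proportion of $y\in V$ for which $(x,y)$ is blue. At any given
corner of the random triangle, the two sides differ in colour with probability
$2\int_Vd(1-d)$. This happens at exactly two corners if the triangle is not
monochromatic, and at none if it is. Hence $3\int_Vd(1-d)<3/8$.

Put $Y=\{y\in V\colon d(y)>1/2\}$ and $X=V\setminus Y$. After exchanging the
colours if necessary, we have $\beta=|Y|/n\leq1/2$. Set $\delta=1/2-\beta$. For
$x\in X$, let $u(x)n$ be the number of $y\in Y$ for which $(x,y)$ is blue. On
$X$ we have $u\leq d\leq1/2$ and $u\leq\beta$, and in particular $2u^2\leq d$.
Therefore, on $X$,
\begin{align}
d(1-d)-\tfrac12u-\delta d
  &=(d-u)\big(\tfrac12-d\big)+d(\beta-u)\geq0\,,\label{eq:first}\\
d\big(\tfrac12+u+2u^2\big)-(d^2+du+u^2)
  &=\big(\tfrac12-d\big)(d-2u^2)\geq0\,.\label{eq:second}
\end{align}

Counting the red pairs between $Y$ and $X$ gives
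$\int_Yd(1-d)\geq\frac12\int_Y(1-d)\geq\frac12\int_X(\beta-u)$. Together
with~\eqref{eq:first}, this yields
\[
\frac18>\int_Vd(1-d)
\geq\frac{\beta(1-\beta)}2+\delta\int_Xd
=\frac18+\delta\Big(\int_Xd-\frac\delta2\Big)\,.
\]
As $\delta\geq0$, it follows that $\int_Xd<\delta/2$.

Now sort the blue triangles by their number of corners in $X$, and count each
from its first corner in $X$, if it has one. This bounds the probability of a
blue triangle by
\[
\beta^3+\int_X\big(3u^2+3u(d-u)+(d-u)^2\big)=\beta^3+\int_X(d^2+du+u^2)\,.
\]
By~\eqref{eq:second} and $u\leq\beta$, this is at most
\[
\beta^3+\big(\tfrac12+\beta+2\beta^2\big)\int_Xd
<\beta^3+\big(\tfrac14+\tfrac12\beta+\beta^2\big)\big(\tfrac12-\beta\big)
=\tfrac18\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connection}]
Let $C$ be a minimal union of tight components with $\rho(C)\geq1/8$. By
Lemma~\ref{lem:triangles}, the remaining edges have density below $1/8$, and so
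$\rho(C)>1/2$. If $C$ consisted of more than one component, we could split it
into two smaller unions, and minimality would give $\rho(C)<1/4$. Hence $C$ is a
single component.
\end{proof}

\section{The matching lemma}\label{sec:matching}

The proof of Lemma~\ref{lem:matching} has three steps. We first shift $R$
towards the large vertices. We then show that, among the triples meeting the top
sixth of the vertices, $R$ misses at least as many as $B$ has edges. This
removes $B$ from the problem and makes $R$ dense on the other vertices. Finally,
we exhibit a matching none of whose edges can be absent at this density. Testing
a shifted family against an explicit matching is a familiar device from work on
Erd\H{o}s' Matching Conjecture, see for instance~\cite{Fra87,Fra17}.

\subsection{Shifting}

Write $[n]=\{1,\dots,n\}$. For a $3$-graph $F$ on $[n]$ and distinct
$i,j\in[n]$, the \emph{shift} $\sh_{i\to j}(F)$ arises by exchanging $i$ for $j$
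in every edge that contains $i$ but not $j$, unless the resulting triple already
belongs to $F$. We call $F$ \emph{shifted} if $\sh_{i\to j}(F)=F$ for all $i<j$.
In that case, replacing a vertex of an edge by a larger vertex outside that edge
gives an edge again, and the same holds for the pairs of $\partial F$.

Shifting goes back to Erd\H{o}s, Ko, and Rado (see~\cite{Fra87}). The idea of
shifting $R$ and $B$ in opposite directions is taken from~\cite{LSV}, and we
include the short argument for completeness.

\begin{lemma}\label{lem:shift}
It suffices to prove Lemma~\ref{lem:matching} when the vertex set is $[n]$ and
$R$ is shifted.
\end{lemma}

\begin{proof}
For $i<j$, let $R'=\sh_{i\to j}(R)$ and $B'=\sh_{j\to i}(B)$, so that
$e(R')=e(R)$ and $e(B')=e(B)$. Let $\tau$ be the transposition of $i$ and $j$.
For each edge $e$ of $R'$, at least one of $e$ and $\tau e$ is in $R$, and both
are if $i\in e$. Likewise, for each edge $e$ of $B'$, at least one of $e$ and
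$\tau e$ is in $B$, and both are if $j\in e$.

Suppose that $p\in\partial R'\cap\partial B'$. Then each of $\partial R$ and
$\partial B$ contains $p$ or $\tau p$. Moreover, one of them contains both: this
is $\partial R$ if $i\in p$, it is $\partial B$ if $j\in p$, and otherwise
$p=\tau p$. This contradicts $\partial R\cap\partial B=\varnothing$, so $R'$ and
$B'$ have disjoint shadows.

Next, let $M$ be a matching in $R'$ that is not contained in $R$. Then the edge
of $M$ through $j$ is not in $R$, so its image under $\tau$ is. Every other edge
of $M$ contains $i$ or is fixed by $\tau$, so its image is in $R$ too. Hence $R$
has a matching of size $|M|$, namely $\tau M$.

We may thus replace $(R,B)$ by $(R',B')$. If $R'\neq R$, this increases
$\sum_{e\in R}\sum_{v\in e}v$, so after finitely many steps $R$ is shifted.
\end{proof}

\subsection{Missing triples}

For the rest of this section, let $R$ and $B$ be as in Lemma~\ref{lem:matching},
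with vertex set $[n]$ and $R$ shifted. Write $n=12m$ and
\[
Z=[2m]\,,\qquad W=[10m]\,,\qquad I=[12m]\setminus W\,.
\]
In this notation, the assumptions on the densities read
\begin{equation}\label{eq:densities}
6e(R)+6e(B)>1080m^3\qquad\text{and}\qquad 6e(B)\leq(6m)^3\,.
\end{equation}

\begin{lemma}\label{lem:missing}
At least $e(B)$ of the triples that meet $I$ are not edges of $R$.
\end{lemma}

\begin{proof}
Suppose first that $\{2m+1,10m+1\}\notin\partial R$. As $R$ is shifted,
$\partial R$ contains none of the $\binom{10m}2-\binom{8m-1}2\geq18m^2$ pairs in
$W$ that meet $[2m+1]$. Extending these pairs by a vertex of $I$ gives at least
$36m^3\geq e(B)$ triples outside $R$.

Now suppose that $\{2m+1,10m+1\}\in\partial R$. Then $\partial R$ contains all
pairs that meet $I$ and avoid $Z$. So every edge of $B$ either lies in $W$, or
has one vertex in $I$ and two in $Z$. We treat the two kinds separately, using
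that no triple containing a pair of $\partial B$ belongs to~$R$.

Let $t$ be the number of edges of $B$ in $W$, and let $q$ be the number of pairs
of $\partial B$ in $W$. These pairs form a graph with at least $t$ triangles, so
its adjacency eigenvalues $\lambda_i$ satisfy
$6t\leq\sum\lambda_i^3\leq(\sum\lambda_i^2)^{3/2}=(2q)^{3/2}$.
With~\eqref{eq:densities}, we obtain
\[
6t=(6t)^{1/3}(6t)^{2/3}\leq6m\cdot2q\,.
\]
Extending the $q$ pairs by a vertex of $I$ therefore gives $2mq\geq t$ triples
outside $R$, each with exactly one vertex in $I$.

Let $h$ be the number of pairs of $\partial B$ between $I$ and $Z$. An edge of
$B$ that meets $I$ contains two of these pairs, so there are at most
$h(|Z|-1)/2$ such edges. On the other hand, extending the $h$ pairs by a second
vertex of $I$ produces each triple at most twice. This gives at least
$h(|I|-1)/2$ further triples outside $R$, and we are done because $|I|=|Z|$.
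\end{proof}

\subsection{Proof of Lemma~\ref{lem:matching}}

At most $(12^3-10^3)m^3/6=728m^3/6$ triples meet $I$. By Lemma~\ref{lem:missing}
and~\eqref{eq:densities}, the subgraph of $R$ induced on $W$ thus satisfies
\[
6e(R[W])\geq6e(R)-\big(728m^3-6e(B)\big)>352m^3\,.
\]
So fewer than $648m^3$ of the $1000m^3$ ordered triples in $W^3$ fail to form an
edge of $R$.

Suppose that vertices $x<y<z$ of $W$ do not form an edge of $R$. Since $R$ is
shifted, neither does any ordered triple whose smallest, middle, and largest
entries are at most $x$, $y$, and $z$, respectively. These triples are obtained
from $[z]^3$ by discarding those with all entries above $x$, and those with one
entry at most $x$ and two above $y$. Their number is
\[
L(x,y,z)=z^3-(z-x)^3-3x(z-y)^2\,.
\]
Consequently, $\{x,y,z\}$ is an edge of $R$ whenever $L(x,y,z)\geq648m^3$.
Expanding shows that
\begin{align*}
L(6m-s,\,6m+s,\,10m)&=648m^3+2s(3m-s)(24m-s)\,,\\
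L(5m-s,\,8m-s,\,9m+s)&=650m^3+3ms(30m-23s)+5s^3\,.
\end{align*}
Hence $\{6m-s,6m+s,10m\}$ is an edge for all $s\in[3m]$, and
$\{5m-s,8m-s,9m+s\}$ is an edge for all $s\in[m]$. Using once more that $R$ is
shifted, we find that for every $s\in[m]$ it contains the three triples
\begin{gather*}
\{6m-s,\ 6m+s,\ 10m+s\}\,,\qquad\{4m-s,\ 8m+s,\ 11m+s\}\,,\\
\text{and}\qquad\{5m-s,\ 8m+1-s,\ 9m+s\}\,.
\end{gather*}
As $s$ runs through $[m]$, the nine entries run through nine disjoint intervals,
which partition $\{3m,\dots,12m\}\setminus\{6m\}$. So these triples form a
matching with $3m=n/4$ edges.\qed

\section{Conclusion}\label{sec:conclusion}

Lemmata~\ref{lem:connection} and~\ref{lem:matching} have no error terms. For
every $n$ divisible by $12$, they show that an $n$-vertex $3$-graph with more
than $5n^3/48$ edges has a tight component with more than $n^3/12$ edges and a
matching of size $n/4$. We close with two remarks.

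\subsection*{The extremal example}

Take all triples in $[12m]$ except those with exactly one vertex above $6m$, as
in the construction of Han and Zhao~\cite{HZ16}. This $3$-graph has density
$5/8-o(1)$. Its larger component has density $1/2-o(1)$ and no matching with
more than $n/4$ edges. The example is reflected in the identity
$L(6m,6m,10m)=648m^3$, which explains why our matching pairs up the vertices
around $6m$ symmetrically.

\subsection*{Larger links}

For odd $r\geq5$, Lin, Wang, Zhang, and Zhou~\cite{LWZZ} find a large component
in every $r$-uniform link, and their lower bound on $k$ is needed only to obtain
a large matching in it. The proof of Lemma~\ref{lem:shift} works in every
uniformity. It would be interesting to know whether an explicit matching can
also settle the remaining values of $k$.

\end{document}
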